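\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Time-dependent potentials and the maximum principle]
{Determination of a time-dependent potential for wave equations from
partial data: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kian: if $\Omega\subset\R^n$, $n\geq2$, is a
bounded $\mathcal C^2$ domain, then a potential $q\in L^\infty((0,T)\times\Omega)$ in
the equation $\partial_t^2u-\Delta u+qu=0$ is determined by roughly half of the Cauchy
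data of the solutions. Separation of variables and the elliptic maximum principle
replace the boundary Carleman estimates and the duality argument of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded $\mathcal C^2$ domain with outward unit
normal $\nu$, and let $0<T<\infty$. Write $Q=(0,T)\times\Omega$,
$\Sigma=(0,T)\times\partial\Omega$ and $\Box=\partial_t^2-\Delta$. The operators
$\Delta$ and $\nabla$ always act in $x$. The problem is to recover the coefficient
$q\in L^\infty(Q)$ of
\begin{equation}\label{wave}
\Box u+q(t,x)u=0\quad\text{in }Q
\end{equation}
from some of the traces of the solutions on $\partial Q$. A solution that starts from
rest vanishes where $t<\operatorname{dist}(x,\partial\Omega)$, so it carries no
information about $q$ in that region. We therefore allow a nonzero initial velocity,
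while keeping the initial displacement equal to zero.

\subsection{Physical and mathematical interest}
The potential describes a medium that changes during the experiment. Waves are excited
at time $0$ and on one side of the medium, and they are recorded on the other side and
at time $T$. It is useful to know in advance which waves to send. In the proof below
they do not depend on $q$, and each is found by solving an elliptic Dirichlet problem
with constant coefficients.

\subsection{Existing papers}
Uniqueness for time-independent potentials is due to Rakesh and Symes \cite{RS1}.
Time-dependent potentials were recovered by Stefanov \cite{St} from scattering data, by
Ramm and Sj\"ostrand \cite{RS} from lateral data for all $t\in\R$, and by Isakov
\cite{I} from the Cauchy data on the whole of $\partial Q$. Kian \cite{Ki} showed that
about half of Isakov's data are enough, and this is the theorem considered here. His
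proof adapts the method of \cite{BJY,BU,KSU,NS}. It builds decaying solutions from
H\"ormander's fundamental solutions, and growing solutions from a Carleman estimate with
boundary terms and the Hahn--Banach theorem. A second Carleman estimate then controls
the traces that are not measured.

Later papers treat damping terms \cite{Ki2}, manifolds \cite{KO,LSY} and unbounded
potentials \cite{HK}. When all of $\Sigma$ is accessible, Kian and Oksanen \cite{KO} and
Hu and Kian \cite{HK} have a more direct argument, based on oscillating solutions. To
restrict the data on $\Sigma$, however, all these papers use Carleman estimates with
boundary terms, and we know of no earlier proof that avoids them.

\subsection{Main result}
Fix $\omega_0\in\mathbb S^{n-1}$ and open subsets $F',G'$ of $\partial\Omega$ with
\[
\{x\in\partial\Omega:\ \nu(x)\cdot\omega_0\geq0\}\subset F',\qquad
\{x\in\partial\Omega:\ \nu(x)\cdot\omega_0\leq0\}\subset G'.
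\]
Put $F=(0,T)\times F'$, $G=(0,T)\times G'$ and
\begin{multline*}
C_q^*=\{(u_{|\Sigma},\partial_tu_{|t=0},\partial_\nu u_{|G},u_{|t=T}):\\
u\in L^2(Q),\ \Box u+qu=0,\ u_{|t=0}=0,\ \supp u_{|\Sigma}\subset F\}.
\end{multline*}
The support is taken in $\Sigma$, and the meaning of the traces is recalled in
Section~\ref{sec-prelim}.

\begin{Thm}[Kian \cite{Ki}]\label{thm1}
If $q_1,q_2\in L^\infty(Q)$ and $C_{q_1}^*=C_{q_2}^*$, then $q_1=q_2$.
\end{Thm}

The idea of the proof is to impose all the boundary conditions on solutions of the
\emph{free} wave equation, where the variables separate. If $\Delta W=|k|^2W$, then
$\sinh(|k|t)W(x)$ is a free wave vanishing at $t=0$. The maximum principle shows that,
for large $k\in\R^n$ with direction close to $\omega_0$, we can take
$W=e^{k\cdot x}(1+o(1))$ with boundary values supported in $F'$. We use such a wave as
the input. By the energy inequality, the potential does not change its leading term. We
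then test against a second free wave, which vanishes at $t=T$ and on
$\Sigma\setminus G$. No unmeasured trace appears, and in the limit we obtain the Laplace
transform of $q_2-q_1$.

Several ingredients come from earlier work. Real exponential solutions and the final
appeal to analyticity are as in \cite{Ki}. Odd reflection in time is used for oscillating
solutions in \cite{KO,HK}. In the Calder\'on problem, free solutions supported on one
face of the boundary appear in \cite{NS}, where they come from a Carleman estimate, and
exponentials are corrected by a Dirichlet problem with cut-off data in \cite{DKSU}.
Testing a wave on a finite time interval against solutions of $\Delta W=\lambda^2W$ is
the basis of Ikehata's enclosure method \cite{Ik}. Finally, Lemma~\ref{ell} is a singular
perturbation result of the type proved by Levinson \cite{Le}, and barriers are a
classical tool for such results \cite{EJ}. Our contribution is to combine these ideas
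into an elementary proof of Theorem~\ref{thm1}.

\subsection{Outline}
Section~\ref{sec-prelim} recalls standard facts on the direct problem.
Section~\ref{sec-energy} contains the energy estimate, Section~\ref{sec-go} the special
solutions, and Section~\ref{sec-unique} the proof of Theorem~\ref{thm1}. The appendix
gives the definition of the traces.

\section{Preliminary results}\label{sec-prelim}

Besides the trace theorem for $H^2(\Omega)$, stated in the appendix, we use the following
textbook facts about $L=\Delta+2k\cdot\nabla$, $k\in\R^n$; see
\cite[Theorems 8.1, 8.3 and 8.12]{GT}.
\begin{itemize}
\item[(E1)] For $f\in L^2(\Omega)$ and $g\in H^2(\Omega)$, the problem $Lw=f$,
$w-g\in H^1_0(\Omega)$ has a unique solution, and $w\in H^2(\Omega)$.
\item[(E2)] If $w\in H^2(\Omega)$ is real, $Lw\leq0$ in $\Omega$ and $w\geq0$ on
$\partial\Omega$, then $w\geq0$ in $\Omega$.
\end{itemize}

Let $H_\Box(Q)=\{u\in L^2(Q):\ \Box u\in L^2(Q)\}$, with the graph norm. This space
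contains every $L^2$ solution of \eqref{wave}. The traces of $u\in H_\Box(Q)$ on
$\Sigma$ and at $t=0,T$ are distributions that depend continuously on $u$. The lateral
traces are defined by Green's formula (see the appendix): for $W\in H^2(\Omega)$,
\begin{equation}\label{green}
\frac{d^2}{dt^2}\int_\Omega uW\,dx=\int_\Omega(u\Delta W+W\Box u)\,dx
+\langle\partial_\nu u,W_{|\partial\Omega}\rangle
-\langle u_{|\Sigma},\partial_\nu W\rangle
\end{equation}
in $\mathcal D'(0,T)$. We write
$\tau_0u=(u_{|\Sigma},u_{|t=0},\partial_tu_{|t=0})$.

Let $(e_j)_{j\geq1}$ be a real orthonormal basis of $L^2(\Omega)$ consisting of Dirichlet
eigenfunctions, $-\Delta e_j=\mu_j^2e_j$ with $0<\mu_j\to\infty$. By (E1),
$e_j\in H^2(\Omega)\cap H^1_0(\Omega)$. For $f=\sum_jf_j(t)e_j\in L^2(Q)$ set
\begin{equation}\label{duhamel}
Sf=\sum_jr_j(t)e_j,\qquad r_j(t)=\int_0^t\frac{\sin\mu_j(t-s)}{\mu_j}f_j(s)\,ds.
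\end{equation}

\begin{prop}\label{direct}
The operator $S$ is bounded from $L^2(Q)$ to $\mathcal C^1([0,T];L^2(\Omega))$, and $Sf$
is the only $r\in H_\Box(Q)$ with $\Box r=f$ and $\tau_0r=0$.
\end{prop}

\begin{proof}
Since $r_j(0)=0$ and $|r_j'(t)|\leq T^{1/2}\norm{f_j}_{L^2(0,T)}$, the series
\eqref{duhamel} converges in $\mathcal C^1([0,T];L^2(\Omega))$ and $S$ is bounded. Each
term satisfies $\Box(r_je_j)=f_je_j$ and $\tau_0(r_je_j)=0$. Hence the series also
converges in $H_\Box(Q)$, and $\Box Sf=f$, $\tau_0Sf=0$.

Now let $r\in L^2(Q)$ satisfy $\Box r=0$ and $\tau_0r=0$. Formula \eqref{green} with
$W=e_j$ gives $r=\sum_j(a_j\cos\mu_jt+b_j\sin\mu_jt)e_j$ for some constants $a_j,b_j$.
The squared $L^2(Q)$ norm of the $j$th term is
$(T/2+O(\mu_j^{-1}))(|a_j|^2+|b_j|^2)$, so $(a_j),(b_j)\in\ell^2$. The series therefore
converges in $\mathcal C([0,T];L^2(\Omega))\cap\mathcal C^1([0,T];H^{-1}(\Omega))$, and
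the initial conditions force $a_j=b_j=0$.
\end{proof}

\section{Energy estimate}\label{sec-energy}

For $k\in\R^n\setminus\{0\}$ put
\[
\varphi_k(t,x)=|k|t+k\cdot x,\qquad \norm{f}_k=\norm{e^{-\varphi_k}f}_{L^2(Q)}.
\]
The next lemma is a weighted form of the usual energy inequality.

\begin{lem}\label{energy}
For all $f\in L^2(Q)$ we have $\norm{Sf}_k\leq T|k|^{-1}\norm{f}_k$.
\end{lem}

\begin{proof}
Write $\lambda=|k|$, $\omega=k/\lambda$, $\varphi=\varphi_k$ and $r=Sf$. We may assume
that $f$ is real and, by density, that the sum \eqref{duhamel} is finite. Then
\[
E(t)=\int_\Omega e^{-2\varphi}\big(|\partial_tr|^2+|\nabla r|^2\big)dx
\]
is absolutely continuous and $E(0)=0$. Since $\partial_tr=0$ on $\Sigma$, an integration
by parts in $x$ gives
\[
E'(t)=2\int_\Omega e^{-2\varphi}f\,\partial_tr\,dx
-2\lambda\int_\Omega e^{-2\varphi}|\nabla r-\omega\,\partial_tr|^2dx
\leq2\norm{(e^{-\varphi}f)(t)}_{L^2(\Omega)}E(t)^{1/2}.
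\]
Thus $E(t)^{1/2}\leq\int_0^t\norm{(e^{-\varphi}f)(s)}_{L^2(\Omega)}ds
\leq T^{1/2}\norm f_k$. From
\[
(e^{-\varphi}r)(t)=\int_0^te^{-\lambda(t-s)}(e^{-\varphi}\partial_tr)(s)\,ds
\]
we get $\norm{(e^{-\varphi}r)(t)}_{L^2(\Omega)}\leq\lambda^{-1}T^{1/2}\norm f_k$. It
remains to square and integrate over $(0,T)$.
\end{proof}

\section{Exponential solutions vanishing on parts of the boundary}\label{sec-go}

The geometric assumption on $F'$ and $G'$ is used only through the following lemma.

\begin{lem}\label{ell}
Let $\theta\in\mathbb S^{n-1}$, and let $\Gamma$ be an open subset of $\partial\Omega$
containing $\{\nu\cdot\theta\geq0\}$. There is $\varepsilon>0$ such that, for each $k$ in
the cone
\[
K(\theta,\varepsilon)=\big\{k\in\R^n\setminus\{0\}:\
\big|k/|k|-\theta\big|<\varepsilon\big\},
\]
one can find $W_k=e^{k\cdot x}(1-w_k)\in H^2(\Omega)$ with
\[
\Delta W_k=|k|^2W_k,\qquad \supp (W_k)_{|\partial\Omega}\subset\Gamma,
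\]
and with $w_k\to0$ in $L^2(\Omega)$ as $|k|\to\infty$ in $K(\theta,\varepsilon)$.
\end{lem}

\begin{proof}
Let $\rho\in\mathcal C^2(\overline\Omega)$ be a defining function of $\Omega$: $\rho>0$
in $\Omega$, while $\rho=0$ and $\nabla\rho=-|\nabla\rho|\nu\neq0$ on $\partial\Omega$.
On the compact set $\partial\Omega\setminus\Gamma$ we have $\theta\cdot\nabla\rho>0$.
Hence we can choose $\chi\in\mathcal C_0^\infty(\R^n;[0,1])$, equal to $1$ near this set,
and $\delta,\varepsilon>0$ such that
\begin{equation}\label{transv}
\omega\cdot\nabla\rho\geq\delta\quad\text{on }\overline\Omega\cap\supp\chi,
\qquad\text{whenever }|\omega-\theta|<\varepsilon.
\end{equation}
Let $k=\lambda\omega\in K(\theta,\varepsilon)$, with $\lambda=|k|$, and let
$L=\Delta+2\lambda\omega\cdot\nabla$. Using (E1), define $w_k\in H^2(\Omega)$ by
\[
Lw_k=0\quad\text{in }\Omega,\qquad w_k=\chi^3\quad\text{on }\partial\Omega.
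\]
Then $(\Delta-\lambda^2)W_k=e^{k\cdot x}L(1-w_k)=0$, and the trace of $W_k$ vanishes near
$\partial\Omega\setminus\Gamma$.

To estimate $w_k$, fix $N>\delta^{-1}\norm{\nabla\chi}_{L^\infty}$ and put
\[
b_N=(\chi-N\rho)_+^3\in\mathcal C^2(\overline\Omega),\qquad
\text{where }s_+=\max(s,0).
\]
This function does not depend on $k$. It takes values in $[0,1]$, equals $\chi^3$ on
$\partial\Omega$, and vanishes where $\rho\geq1/N$. Since $(\chi-N\rho)_+$ vanishes
outside $\supp\chi$, \eqref{transv} gives
\[
\omega\cdot\nabla b_N
=3(\chi-N\rho)_+^2\,(\omega\cdot\nabla\chi-N\omega\cdot\nabla\rho)\leq0
\quad\text{in }\Omega.
\]
Let $A_N=\norm{\Delta b_N}_{L^\infty(\Omega)}$, $R=\sup_{x\in\Omega}|x|$ and
\[
h=b_N+\frac{A_N}{2\lambda}(R-\omega\cdot x).
\]
Then $Lh\leq\Delta b_N-A_N\leq0$ in $\Omega$ and $h\geq w_k\geq0$ on $\partial\Omega$.
Applying (E2) to $w_k$ and to $h-w_k$, we find
\[
0\leq w_k\leq h\leq b_N+A_NR/\lambda\quad\text{in }\Omega.
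\]
Therefore $\limsup_{|k|\to\infty}\norm{w_k}_{L^2(\Omega)}^2$ is at most the measure of
$\{x\in\Omega:\ \rho(x)<1/N\}$, which tends to $0$ as $N\to\infty$.
\end{proof}

Apply Lemma~\ref{ell} with $(\theta,\Gamma)=(\omega_0,F')$ and with
$(\theta,\Gamma)=(-\omega_0,G')$. Call the two families $W^F_k$ and $W^G_k$, let
$\varepsilon$ be the smaller of the two constants, and put $K=K(\omega_0,\varepsilon)$.
For $k\in K$ define
\[
U_k(t,x)=2\sinh(|k|t)\,W^F_k(x),\qquad
V_k(t,x)=2e^{-|k|T}\sinh\big(|k|(T-t)\big)\,W^G_{-k}(x).
\]
These functions belong to $H^2(Q)$ and satisfy $\Box U_k=\Box V_k=0$. As $|k|\to\infty$
in $K$, Lemma~\ref{ell} and dominated convergence give, in $L^2(Q)$,
\begin{align}
e^{-\varphi_k}U_k&=(1-e^{-2|k|t})(1-w_k^F)\longrightarrow1,\label{limU}\\
e^{\varphi_k}V_k&=(1-e^{-2|k|(T-t)})(1-w_{-k}^G)\longrightarrow1.\label{limV}
\end{align}
Only the first family has to be corrected for the potential.

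\begin{prop}\label{go}
Let $q\in L^\infty(Q)$. For $k\in K$ with $|k|\geq2T\norm q_{L^\infty(Q)}$, equation
\eqref{wave} has exactly one solution $u_k\in L^2(Q)$ with $\tau_0u_k=\tau_0U_k$.
Moreover, $e^{-\varphi_k}u_k\to1$ in $L^2(Q)$ as $|k|\to\infty$ in $K$.
\end{prop}

\begin{proof}
By Proposition~\ref{direct}, the conditions on $u_k$ are equivalent to
$u_k=U_k-S(qu_k)$. By Lemma~\ref{energy}, the operator $u\mapsto S(qu)$ has norm at most
$T\norm q_{L^\infty(Q)}|k|^{-1}\leq1/2$ on $(L^2(Q),\norm\cdot_k)$. So there is a unique
solution, given by a Neumann series, and
\[
\norm{u_k-U_k}_k\leq2T\norm q_{L^\infty(Q)}|k|^{-1}\norm{U_k}_k.
\]
The limit now follows from \eqref{limU}.
\end{proof}

\section{Uniqueness result}\label{sec-unique}

We now prove Theorem~\ref{thm1}. Fix $\eta\in\R^n$ and $\omega\in\mathbb S^{n-1}$ with
$|\omega-\omega_0|<\varepsilon$, and put
\[
k=\lambda\omega+\eta,\qquad l=\lambda\omega.
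\]
For large $\lambda$ both vectors lie in $K$, and Proposition~\ref{go} provides solutions
$u_1,u_2$ of $(\Box+q_j)u_j=0$ with $\tau_0u_j=\tau_0U_k$. Since $U_k$ vanishes at $t=0$
and its lateral trace is supported in $F$, the data of $u_1$ belong to
$C_{q_1}^*=C_{q_2}^*$. They are thus the data of a solution for the potential $q_2$ that
vanishes at $t=0$. By the uniqueness in Proposition~\ref{go}, this solution is $u_2$.
Hence $r=u_1-u_2$ satisfies
\[
\Box r=q_2u_2-q_1u_1,\qquad\tau_0r=0,\qquad\partial_\nu r_{|G}=0,\qquad r_{|t=T}=0,
\]
and $r\in\mathcal C^1([0,T];L^2(\Omega))$ by Proposition~\ref{direct}.

Apply \eqref{green} to $r$ and $W=W^G_{-l}$. Both boundary terms vanish, because
$r_{|\Sigma}=0$, $\partial_\nu r_{|G}=0$ and $W_{|\partial\Omega}$ is supported in $G'$.
So $y(t)=\int_\Omega r(t,x)W(x)\,dx$ satisfies
\[
y''-\lambda^2y=\int_\Omega(q_2u_2-q_1u_1)W\,dx,\qquad y(0)=y'(0)=y(T)=0.
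\]
In particular $y\in H^2(0,T)$. Multiply by
$s(t)=2e^{-\lambda T}\sinh(\lambda(T-t))$ and integrate. Since $s''=\lambda^2s$ and
$s(T)=0$, we obtain
\begin{equation}\label{identity}
\int_Q(q_2u_2-q_1u_1)V_l\,dx\,dt=\big[y's-ys'\big]_0^T=0.
\end{equation}

Now let $\lambda\to\infty$ and write
\[
u_jV_l=(e^{-\varphi_k}u_j)\,(e^{\varphi_l}V_l)\,
e^{(|\lambda\omega+\eta|-\lambda)t+\eta\cdot x}.
\]
The first two factors tend to $1$ in $L^2(Q)$, by Proposition~\ref{go} and \eqref{limV}.
The third tends to $e^{(\omega\cdot\eta)t+\eta\cdot x}$ uniformly on $Q$. The product
thus converges in $L^1(Q)$, and \eqref{identity} yields
\[
\mathcal L(\omega\cdot\eta,\eta)=0,\qquad\text{where}\quad
\mathcal L(\sigma,\eta)=\int_Q(q_2-q_1)e^{\sigma t+\eta\cdot x}dx\,dt.
\]
The function $\mathcal L$ is entire on $\mathbb C^{1+n}$, since $Q$ is bounded. Fix
$\eta\in\R^n\setminus\{0\}$. Because $n\geq2$, the numbers $\omega\cdot\eta$, with
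$\omega\in\mathbb S^{n-1}$ and $|\omega-\omega_0|<\varepsilon$, fill an interval of
positive length. Hence $\mathcal L(\cdot,\eta)=0$. It follows that $\mathcal L$ vanishes
on $\R^{1+n}$, and therefore on $\mathbb C^{1+n}$. On $i\R^{1+n}$ this says that the
Fourier transform of $q_2-q_1$, extended by zero, vanishes. Thus $q_1=q_2$.\qed

\begin{rem}
The proof applies equally to complex-valued potentials. It uses only the responses to the
inputs $\tau_0U_k$ with $|k|$ large, and these inputs depend only on $\Omega$, $F'$ and
$\omega_0$.
\end{rem}

\section*{Appendix}

We recall how the traces of $u\in H_\Box(Q)$ are defined. The trace theorem
\cite[Section 1.5.1]{Gr} states that $W\mapsto(W_{|\partial\Omega},\partial_\nu W)$ maps
$H^2(\Omega)$ continuously onto
$H^{3/2}(\partial\Omega)\times H^{1/2}(\partial\Omega)$, with kernel $H^2_0(\Omega)$. For
$\psi\in\mathcal C_0^\infty(0,T)$, the linear form
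\[
\ell_\psi(W)=\int_Q\big(u\,\Box(\psi W)-\psi W\,\Box u\big)dx\,dt
\]
is bounded on $H^2(\Omega)$. It vanishes on $\mathcal C_0^\infty(\Omega)$, hence on
$H_0^2(\Omega)$. It can therefore be written in exactly one way as
\[
\ell_\psi(W)=\langle\partial_\nu u,\psi W_{|\partial\Omega}\rangle
-\langle u_{|\Sigma},\psi\,\partial_\nu W\rangle,
\]
where $\partial_\nu u$ and $u_{|\Sigma}$ are distributions on $(0,T)$ with values in
$H^{-3/2}(\partial\Omega)$ and $H^{-1/2}(\partial\Omega)$ respectively. This is
\eqref{green}. For $W\in\mathcal C_0^\infty(\Omega)$, the function
$y_W=\int_\Omega uW\,dx$ satisfies
\begin{equation}\label{yW}\tag{A.1}
y_W''=y_{\Delta W}+\int_\Omega W\Box u\,dx,
\end{equation}
so it belongs to $H^2(0,T)$. The values of $y_W$ and $y_W'$ at $t=0,T$ define the traces
of $u$ and $\partial_tu$ at these times, as elements of $\mathcal D'(\Omega)$. These
formulas show that all the traces depend continuously on $u\in H_\Box(Q)$ and are the
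usual ones for $u\in H^2(Q)$. The traces at $t=0,T$ are also the usual ones when
$u\in\mathcal C^1([0,T];H^{-1}(\Omega))$.

In \cite{Ki} the traces are extended from $\mathcal C^\infty(\overline Q)$ by continuity
for the norm $\norm u_{H^{-1}(0,T;L^2(\Omega))}+\norm{\Box u}_{L^2(Q)}$. This gives the
same traces, and so the same set $C_q^*$. Indeed, that norm controls $\ell_\psi(W)$,
because $\Box(\psi W)\in H_0^1(0,T;L^2(\Omega))$. By \eqref{yW} it also controls each
$y_W$, $W\in\mathcal C_0^\infty(\Omega)$, first in $H^1(0,T)$ and then in $H^2(0,T)$.

\begin{thebibliography}{99}

\bibitem{BJY} M. Bellassoued, D. Jellali and M. Yamamoto, \emph{Lipschitz stability for a
hyperbolic inverse problem by finite local boundary data}, Appl. Anal. \textbf{85}
(2006), 1219--1243.

\bibitem{BU} A. L. Bukhgeim and G. Uhlmann, \emph{Recovering a potential from partial
Cauchy data}, Comm. Partial Differential Equations \textbf{27} (2002), 653--668.

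\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand and G. Uhlmann,
\emph{On the linearized local Calder\'on problem}, Math. Res. Lett. \textbf{16} (2009),
955--970.

\bibitem{EJ} W. Eckhaus and E. M. de Jager, \emph{Asymptotic solutions of singular
perturbation problems for linear differential equations of elliptic type}, Arch. Rational
Mech. Anal. \textbf{23} (1966), 26--86.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{HK} G. Hu and Y. Kian, \emph{Determination of singular time-dependent
coefficients for wave equations from full and partial data}, arXiv:1706.07212.

\bibitem{Ik} M. Ikehata, \emph{The enclosure method for inverse obstacle scattering
problems with dynamical data over a finite time interval}, Inverse Problems \textbf{26}
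(2010), 055010.

\bibitem{I} V. Isakov, \emph{Completeness of products of solutions and some inverse
problems for PDE}, J. Differential Equations \textbf{92} (1991), 305--316.

\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{The Calder\'on problem
with partial data}, Ann. of Math. \textbf{165} (2007), 567--591.

\bibitem{Ki} Y. Kian, \emph{Unique determination of a time-dependent potential for wave
equations from partial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34}
(2017), 973--990; arXiv:1505.06498.

\bibitem{Ki2} Y. Kian, \emph{Recovery of time-dependent damping coefficients and
potentials appearing in wave equations from partial data}, arXiv:1603.09600.

\bibitem{KO} Y. Kian and L. Oksanen, \emph{Recovery of time-dependent coefficient on
Riemannian manifold for hyperbolic equations}, arXiv:1606.07243.

\bibitem{Le} N. Levinson, \emph{The first boundary value problem for
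$\varepsilon\Delta u+A(x,y)u_x+B(x,y)u_y+C(x,y)u=D(x,y)$ for small $\varepsilon$}, Ann.
of Math. \textbf{51} (1950), 428--445.

\bibitem{LSY} B. Liu, T. Saksala and L. Yan, \emph{Partial data inverse problem for
hyperbolic equation with time-dependent damping coefficient and potential},
arXiv:2306.10442.

\bibitem{NS} A. Nachman and B. Street, \emph{Reconstruction in the Calder\'on problem
with partial data}, Comm. Partial Differential Equations \textbf{35} (2010), 375--390.

\bibitem{RS1} Rakesh and W. W. Symes, \emph{Uniqueness for an inverse problem for the
wave equation}, Comm. Partial Differential Equations \textbf{13} (1988), 87--96.

\bibitem{RS} A. G. Ramm and J. Sj\"ostrand, \emph{An inverse problem of the wave
equation}, Math. Z. \textbf{206} (1991), 119--130.

\bibitem{St} P. Stefanov, \emph{Uniqueness of the multi-dimensional inverse scattering
problem for time dependent potentials}, Math. Z. \textbf{201} (1989), 541--559.

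\end{thebibliography}

\end{document}
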